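\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}{Claim}
\newtheorem*{VAL}{Vizing's Adjacency Lemma (VAL)}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\size}[1]{\left\Vert#1\right\Vert}
\newcommand{\vph}{\varphi}
\newcommand{\R}{\mathcal{R}}

\begin{document}
\title{Fixable brooms and the average degree of critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partial edge-coloring that cannot be extended can often be repaired by Kempe
changes. Cranston and Rabern modeled these repairs as a game on the uncolored
subgraph, which is \emph{fixable} if the game can be won. They showed that a
counting condition, \emph{superabundance}, characterizes fixability for
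multistars. We extend their theorem to stars with one edge subdivided, proving
all three parts of their conjecture on these graphs. We also disprove their
conjecture for general trees, which already fails for a star with two edges
subdivided.

As an application, we show that every $\Delta$-critical graph on $n$ vertices
has average degree at least $\Delta-O(\Delta^{3/4})$ and independence number at
most $(\frac12+O(\Delta^{-1/4}))n$. To our knowledge, these are the first bounds
toward Vizing's two conjectures on these parameters whose error terms save a
power of $\Delta$. None of our proofs uses a computer.
\end{abstract}

\section{Introduction}
Imagine that we have colored all edges of a graph outside some small subgraph.
Each vertex of that subgraph has a list of the colors still free there. If the
lists do not let us finish, then we can change them by swapping two colors
along a path. We choose where the path starts, but the rest of the graph decides
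where it ends. So it is natural to treat the rest of the graph as an opponent,
and to ask for which lists we can win regardless of how it plays.

This point of view is due to Rabern~\cite{Rabern} and to Cranston and
Rabern~\cite{CR}, who answered the question when the uncolored subgraph is a
multistar. Their answer contains Vizing's fan argument. The next case is a star
with one edge subdivided, and our main result, Theorem~\ref{brooms}, proves what
they conjectured there. The extra edge lets us see one step further into a
critical graph. In Section~\ref{apps} we combine this with an averaging argument
to bound the average degree of critical graphs. In Section~\ref{trees} we show
that the analogous conjecture for all trees is false.

Multigraphs have no loops, and graphs are simple. We write $\size{G}$ for the
number of edges of $G$ and $d(v)$ for the degree of $v$. A \emph{coloring} is
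always a proper edge-coloring. A \emph{list assignment} $L$ gives each vertex a
subset of a fixed finite set of colors, the \emph{pot}; our results hold for
every pot that contains the lists. In an \emph{$L$-coloring}, each edge $xy$
gets a color from $L(x)\cap L(y)$. Given a partial $L$-coloring, a vertex $v$
\emph{misses} those colors of $L(v)$ that are used on no edge at $v$. We write
$M(v)$ for this set.

\section{Completing edge-colorings of brooms}
\subsection{Fixability and superabundance}
We begin with what we need from~\cite{CR}. For distinct colors $a$ and $b$, let
$S_{a,b}$ consist of the vertices whose lists contain exactly one of them.

\begin{defn}
A multigraph $G$ is \emph{$L$-fixable} if it has an $L$-coloring or,
recursively, if some distinct colors $a,b$ have the following property. However
$S_{a,b}$ is partitioned into parts of size at most two, we can exchange $a$ and
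$b$ in the lists on some union of parts to get lists $L'$ for which $G$ is
$L'$-fixable. The \emph{height} of $L$ is the least number of such rounds that
always suffices.
\end{defn}

For $H\subseteq G$, let $n_\gamma(H)$ be the number of vertices of $H$ with
$\gamma$ in their lists, and put
\[\psi_L(H)=\sum_\gamma\left\lfloor n_\gamma(H)/2\right\rfloor.\]
We call $(G,L)$ \emph{superabundant} if $\psi_L(H)\ge\size{H}$ for all
$H\subseteq G$. It is enough to check connected induced subgraphs.

\begin{lem}[{\cite[Lemmas 2.1 and 2.2]{CR}}]\label{basic}
\leavevmode
\begin{enumerate}
\item[(i)] Take a partial coloring of a multigraph from a pot of $k$ colors. Let
$G$ be formed by the uncolored edges, and let $L(v)$ consist of the colors not
used at $v$. If $G$ is $L$-fixable, then the whole multigraph is
$k$-edge-colorable.
\item[(ii)] For all $G$ and $L$, fixability implies superabundance.
\end{enumerate}
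\end{lem}

\begin{thm}[\cite{Rabern}, {\cite[Theorem 2.5]{CR}}]\label{stars}
Let $G$ be a multistar with $|L(v)|\ge d(v)$ for all $v$. Then $G$ is
$L$-fixable exactly when $(G,L)$ is superabundant.
\end{thm}

\subsection{Kempe chains without a containing graph}
We will argue by contradiction, so we want to use the usual language of Kempe
chains for lists that are not fixable. Call such lists \emph{bad}.

Let $L$ be bad, and fix colors $a$ and $b$. By definition, there is a partition
of $S_{a,b}$ such that exchanging $a$ and $b$ on any union of parts gives bad
lists. Merging two parts of size one preserves this property, so we fix such a
partition with at most one part of size one. Now no exchange alters $\psi_L(G)$.
Indeed, $n_a(G)+n_b(G)$ is constant. If it is odd, then it determines the
contribution of $a$ and $b$. If it is even, then all parts have size two, so the
parities of $n_a(G)$ and $n_b(G)$ are constant.

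Given also a partial $L$-coloring, form a multigraph on $V(G)$ from the edges
colored $a$ or $b$ and one new edge for each part of size two. Its components
are the \emph{$(a,b)$-chains}. An \emph{end} is a vertex that misses exactly one
of $a$ and $b$. In this multigraph all degrees are at most two, and ends have
degree at most one. So each chain has at most two ends. To \emph{swap} on a
chain, we exchange $a$ and $b$ on its colored edges and in the lists of its
vertices; to swap \emph{at} $v$ is to swap on the chain containing $v$. Swapping
on any set of $(a,b)$-chains gives a partial coloring from bad lists. It
preserves the list sizes and $\psi(G)$, and it changes $M(v)$ only when $v$ is
an end.

\subsection{Multistars}
Let $H$ be a multistar with center $r$, and let $\vph$ be a partial $L$-coloring
of $H$. A \emph{thread} from a color $\gamma$ is a sequence of edges
$rz_1,\ldots,rz_k$, to distinct leaves, with $\vph(rz_1)=\gamma$ and
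$\vph(rz_{i+1})\in M(z_i)$ for $i<k$. A set $Y$ of colors \emph{reaches} the
leaves on threads from its colors. It also reaches the colors missed by these
leaves and, by empty threads, its own colors. If $z_k$ misses some $\tau\in
M(r)$, then we can \emph{shift} the thread: give $rz_k$ the color $\tau$, and
give each earlier edge the old color of its successor. Now $r$ misses $\gamma$
in place of $\tau$.

The \emph{fan} $F$ consists of the leaves on uncolored edges, together with all
leaves reached by the colors they miss. We call $\vph$ \emph{maximum} if no
partial $L$-coloring has more colored edges. Two facts will be used often.
\begin{enumerate}
\item[(F1)] The color of an edge $rz$ with $z\notin F$ is in no list of $F$.
\item[(F2)] $\vph$ is maximum if and only if no color of $M(r)$ is in a list of
$F$.
\end{enumerate}
The first is immediate. For the second, if such a color exists, then shifting a
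shortest thread lets us color another edge. Otherwise, by (F1), each color that
is available for an edge into $F$ is already used on such an edge.

\begin{lem}\label{starlemma}
Let $(H,L)$ be superabundant, let $\vph$ be maximum, and let $\tau\in M(r)$.
\begin{enumerate}
\item[(i)] If $F\neq\emptyset$, then two leaves in $F$ miss a common color.
\end{enumerate}
Now form $L'$ by exchanging $\tau$ and a color $\gamma$ in the lists of some
leaves, and suppose that $\vph$ is also a partial $L'$-coloring.
\begin{enumerate}
\item[(ii)] $(H,L')$ is superabundant.
\item[(iii)] If some list in $F$ has changed, then $\vph$ is not maximum for
$L'$.
\end{enumerate}
\end{lem}
\begin{proof}
If (i) fails, then by (F1) and (F2) the only colors contributing to
$\psi_L(H[F+r])$ are those used on edges into $F$, and each contributes one.
Since some edge into $F$ is uncolored, this contradicts superabundance.

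For (ii), first take a subgraph of $H[F+r]$ containing $r$. Here $n_\tau=1$, so
$\lfloor n_\tau/2\rfloor+\lfloor n_\gamma/2\rfloor$ is as small as the value of
$n_\tau+n_\gamma$ allows. Thus $\psi$ does not drop. The lists in $F$ gain only
$\tau$, so (F1) holds for $L'$ with the same set $F$. Hence adding leaves outside
$F$ increases $\psi_{L'}$ by at least the number of added edges.

For (iii), each changed leaf in $F$ now misses $\tau$. Either such a leaf is on
an uncolored edge, or a shortest thread showing that such a leaf is in $F$ is
still a thread. So (F2) applies.
\end{proof}

A swap on a $(\tau,\gamma)$-chain avoiding $r$ recolors no edge at $r$, so it is
an exchange of this kind. If $\gamma$ is the color given by (i), then $r$ and
the two leaves are three ends, so one of the leaves is on a chain avoiding $r$.
This already reproves Theorem~\ref{stars}.

\subsection{Fixability of brooms}
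A \emph{broom} is formed from a multistar with center $r$ by adding two new
vertices $s$ and $t$ and single edges $rs$ and $st$. For simple graphs, the next
theorem is Conjecture~4.3 of~\cite{CR}.

\begin{thm}\label{brooms}
Let $G$ be a broom with $|L(v)|\ge d(v)$ for all $v$. Suppose that
\[\text{(a) } |L(r)|>d(r),\qquad\text{or (b) } |L(s)|>d(s),\qquad
\text{or (c) } \psi_L(G)>\size{G}.\]
Then $G$ is $L$-fixable if and only if $(G,L)$ is superabundant.
\end{thm}

Earlier results concern a broom in a critical graph, where $st$ is the only
uncolored edge and the color of every other edge is missed by an earlier vertex.
In that setting, Kostochka and Stiebitz (see~\cite{SSTF}) treated the path on
four vertices. Cao, Chen, Jing, Stiebitz, and Toft~\cite{survey} showed that
under (a) or (b) no two vertices miss a common color; the last step in our proof
of (a) and (b) is essentially their lemma. For what they call short brooms, Chen
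and Cao~\cite{shortbrooms} showed with no degree condition that at most one
color is missed more than once, and then exactly twice. In
Theorem~\ref{brooms}, many edges may be impossible to color at first. So we must
make progress on one edge without losing superabundance elsewhere.
Section~\ref{trees} shows that for slightly larger trees this cannot be done.

\begin{proof}
One direction is Lemma~\ref{basic}(ii). For the other, our plan is to replace
the broom by two multistars, make both colorable, and then combine the
colorings.

Let $H=G-s-t$. For the current lists, write $A=L(s)$, $B=L(t)$, and
$D=(A\setminus B)\cup(B\setminus A)$. Form $H_Y$ from $H$ by joining $r$ to a
new leaf with list $Y$. So $H_A=G-t$. If $r\in H'\subseteq H$, then
$\psi(H'+s+t)=|A\cap B|+\psi(H'_D)$. Call $A$ \emph{relevant}, and call $D$
relevant if $|A\cap B|=1$. It follows that $G$ is superabundant if and only if
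$A\cap B\ne\emptyset$ and $H_Y$ is superabundant for each relevant $Y$.

Suppose that $L$ is superabundant and bad. A \emph{board} is a bad list
assignment with the same list sizes and the same $\psi(G)$ as $L$. Swaps take
boards to boards.

\begin{clm}\label{c1}
On some superabundant board, $H$ is colorable.
\end{clm}
Choose a superabundant board and a partial coloring $\vph$ of $H$ with as many
colored edges as possible. Suppose that its fan $F$ is nonempty. Then
$|M(r)|\ge2$. Say that $Y$ \emph{needs} $\tau$ if $\tau$ is the only color of
$M(r)$ that $Y$ reaches.

First suppose that some $\tau\in M(r)$ is needed by no relevant set. Let
$\gamma$ be missed by two leaves of $F$. If $\tau$ or $\gamma$ is in $A\cap B$,
then use such a color on $st$. Now swap on a $(\tau,\gamma)$-chain that contains
one of the two leaves and avoids $r$. By Lemma~\ref{starlemma}(iii), we get a
contradiction once we show that the new board is superabundant.

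By our treatment of $st$, the size of $A\cap B$ has not dropped. If it is still
one, then $D$ is either unchanged or has $\tau$ and $\gamma$ exchanged. Let $Y$
be a set that remains relevant, and consider the lists before the swap. If $Y$
reaches no color of $M(r)$, then $\vph$ is maximum in $H_Y$. Otherwise $Y$
reaches some $\tau'\in M(r)-\tau$. The thread doing so avoids $F$, by (F2), so
it uses neither $\tau$ nor $\gamma$. Shifting it and coloring the new edge gives
a maximum coloring of $H_Y$, with the same edges colored $\tau$ or $\gamma$ as
in $\vph$. In both cases, Lemma~\ref{starlemma}(ii) shows that $H_Y$ stays
superabundant, as required.

So assume that every color of $M(r)$ is needed. Then $|A\cap B|=1$ and
$|M(r)|=2$, with one color needed by $A$ and the other by $D$. The two threads
share no leaf, and they start from colors $c\in A\setminus D=A\cap B$ and $b\in
D\setminus A=B\setminus A$. Shift both, so that $M(r)=\{b,c\}$. Pick $\beta\in
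A\setminus B$. For the pair $(b,\beta)$, each of $r$, $s$, and $t$ is an end.
Swap on a chain that contains $s$ or $t$ and avoids $r$. By
Lemma~\ref{starlemma}(ii), applied with $rs$ colored $c$, the star $H_A$ stays
superabundant. If the chain contains just one of $s$ and $t$, then now $|A\cap
B|=2$. If it contains both, then these are its ends, so $H_D$ is unchanged; and
now $b,c\in A$. Either way, the new board is superabundant, and its relevant
sets need at most one color in total. This returns us to the first case, and
proves the claim.

\medskip
A \emph{position} is a board together with a coloring $\vph$ of $G-rs$. In a
position, let $F_s$ consist of $s$ and the leaves of $H$ reached by $M(s)$. The
next claim is Vizing's fan argument.

\begin{clm}\label{c2}
In a position, no two vertices of $F_s+r$ miss a common color. Further, if
$\tau\in M(r)$ and $\beta\in M(s)$, then we get another position by keeping
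$\vph$ and exchanging $\tau$ and $\beta$ in $M(v)$ for all $v\notin\{r,s\}$.
\end{clm}
If a vertex of $F_s$ misses some $\tau\in M(r)$, then we shift and color $rs$,
which is impossible on a board. If two vertices of $F_s$ miss $\gamma$, then we
swap on a $(\tau,\gamma)$-chain that contains one of them and avoids $r$. As in
Lemma~\ref{starlemma}(iii), some vertex of $F_s$ now misses $\tau$. This proves
the first statement. Next, $r$ and $s$ are the ends of one $(\tau,\beta)$-chain,
since otherwise we swap at $s$ and color $rs$. Every edge of $G$ meets $r$ or
$s$, so swapping on all the other chains proves the second statement.

\medskip
We denote this last operation by $\sigma(\tau,\beta)$. Call a position
\emph{ready} if $\vph(st)\in M(r)$ and $M(t)$ reaches a color of $M(r)\cup
M(s)$.

\begin{clm}\label{c3}
Some position is ready.
\end{clm}
Consider a board on which $A\cap B\neq\emptyset$ and $H_A$ is colorable. If $rs$
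gets color $\alpha$, then $A\cap B=\{\alpha\}$, since $G$ is not colorable.
Moving $\alpha$ from $rs$ to $st$ gives a position with $\vph(st)\in M(r)$ and
$D=M(s)\cup M(t)$. If $H_D$ is also colorable, then $D$ reaches a color of
$M(r)$, by (F2). Since $M(s)$ does not, the position is ready. So we are done if
we make both stars colorable. Start with the board of Claim~\ref{c1}, a coloring
$\vph$ of $H$, and a color $\tau\in M(r)$.

\emph{Case 1: $|A\cap B|\ge2$.} Here $H_A$ is not colorable, so $\vph$ is
maximum in $H_A$ and $\tau\notin A$. Let $\gamma$ be missed by two leaves in the
fan of $H_A$. Color $st$ from $(A\cap B)-\gamma$, and swap on a
$(\tau,\gamma)$-chain that contains one of the two leaves and avoids $r$. Now
$H_A$ is colorable, so $|A\cap B|$ has dropped to one. Thus exactly one of $s$
and $t$ has traded $\gamma$ for $\tau$, and $\tau\in D$. So $H_D$ is colorable
too.

\emph{Case 2: $|A\cap B|=1$ and $H_A$ is not colorable.} Color $st$. If $H_D$ is
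not colorable, then $\vph$ is maximum in both stars, and $\tau\notin A\cup B$.
Let $\gamma$ be missed by two leaves in the fan of $H_D$, where the new leaf
stands for whichever of $s$ and $t$ misses $\gamma$. Swap on a
$(\tau,\gamma)$-chain that contains one of them and avoids $r$. By
Lemma~\ref{starlemma}, the board stays superabundant and $H_D$ becomes
colorable.

So we may assume that $H_D$ is colorable and $H_A$ is not. Recolor $H$ so that
$r$ misses some $b\in D$; necessarily $b\in B\setminus A$. Apply
$\sigma(b,\beta)$ with $\beta\in A\setminus B$. Now $|A\cap B|=2$, and $H_A$ is
superabundant by Lemma~\ref{starlemma}(ii). So we are in Case~1.

\emph{Case 3: $H_A$ is colorable and $H_D$ is not.} Take a position with
$\alpha=\vph(st)\in M(r)$, and suppose that it is not ready. Let $Z$ consist of
$t$ and the leaves of $H$ reached by $D$. By Claim~\ref{c2} and our supposition,
no vertex of $Z$ misses a color of $M(r)\cup M(s)$. So
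Lemma~\ref{starlemma}(i), applied to $H_D$, gives a color $\gamma$ missed by two
vertices of $Z$. At least one of them is outside $F_s$, so it is $t$ or is
reached from $M(t)$ by a thread avoiding $F_s$. Among such vertices missing
$\gamma$, choose $v$ with the shortest thread, taking $v=t$ if possible. Pick
$\beta\in M(s)$. The thread to $v$ uses neither $\beta$ nor $\gamma$.

If $v$ is not on the $(\beta,\gamma)$-chain of $s$, then swapping at $v$ gives a
ready position. Otherwise, swap at another vertex $v'\in Z$ missing $\gamma$.
The set $D$ is unchanged and still reaches both $\beta$ and $\gamma$, so it
reaches every leaf that it reached before. In particular it reaches $v'$, which
now misses $\beta$. By Claim~\ref{c2} we have $v'\notin F_s$, so $M(t)$ reaches
$v'$. This proves the claim.

\medskip
Choose a ready position whose thread $rz_1,\ldots,rz_k$ is as short as possible.
Write $z_0=t$, $\gamma_i=\vph(rz_i)$, $\alpha=\vph(st)$, and $K=M(r)\cup M(s)$.
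Fix $\beta\in M(s)$. The operations $\sigma$ generate all permutations of $K$,
so we can make $z_k$ miss any one color of $K$ that we like. If $k=0$, then we
make $t$ miss $\beta$, recolor $st$ with $\beta$, and color $rs$ with $\alpha$.
So $k\ge1$. By minimality, $z_0,\ldots,z_{k-1}$ miss no color of $K$. Hence no
$\gamma_i$ is in $K$, and permuting $K$ preserves the thread. Minimality also
gives the following.
\begin{enumerate}
\item[($*$)] If $\kappa\in K-\alpha$ and $1\le i\le k$, then $z_{i-1}$ and the
vertex of $\{r,s\}$ missing $\kappa$ are the ends of one
$(\kappa,\gamma_i)$-chain.
\end{enumerate}
Otherwise, swapping at $z_{i-1}$ gives a ready position with a thread of length
$i-1$. Note that this argument does not use the edges $rz_i,\ldots,rz_k$.

Suppose that (a) or (b) holds. Then there is $\kappa\in
K\setminus\{\alpha,\beta\}$. Make $z_k$ miss $\beta$, and swap $\beta$ and
$\gamma_k$ at $z_k$. By ($*$), this does not change $M(r)$, $M(s)$, or
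$M(z_{k-1})$. Now $rz_k$ has color $\beta$, so $z_k\in F_s$. Thus $z_k$ misses
$\gamma_k$ but not $\kappa$. Swap $\kappa$ and $\gamma_k$ at $z_k$. By ($*$),
one of $r$ and $s$ still misses $\kappa$, and now so does $z_k$. This
contradicts Claim~\ref{c2}.

So (c) holds and $K=\{\alpha,\beta\}$. Make $z_k$ miss $\alpha$. We next arrange
that some vertex $v\ne s$ misses $\beta$. If $m_\eta$ vertices miss the color
$\eta$, then
\[\sum_\eta\lfloor m_\eta/2\rfloor=\psi(G)-(\size{G}-1)\ge2.\]
So if $m_\beta=1$, then either $m_\alpha\ge4$ or $m_\eta\ge2$ for some
$\eta\notin K$. In the first case, $r$ and $s$ are the ends of one
$(\alpha,\beta)$-chain, so some vertex missing $\alpha$ is on neither this chain
nor that of $z_k$. We swap at that vertex. In the second case, we swap $\beta$
and $\eta$ at a vertex that misses $\eta$ and is not on the chain of $s$. By
($*$), this can harm the thread only by recoloring some $rz_i$ with $\beta$. But
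then $z_k\in F_s$, contradicting Claim~\ref{c2}.

Thus $v$ exists. By minimality and Claim~\ref{c2}, it is a leaf of $H$ other
than $z_1,\ldots,z_{k-1}$. If $v=z_k$, then swapping $\beta$ and $\gamma_k$ at
$z_k$ puts $z_k$ in $F_s$, by ($*$), while it still misses $\alpha$. So $v\ne
z_k$. Fix an edge $rv$, and let $\delta$ be its color. We finish in four steps.
\begin{enumerate}
\item Apply $\sigma(\alpha,\beta)$, so that $v$ misses $\alpha$ and $z_k$ misses
$\beta$. Recolor $rv$ with $\alpha$. Now $r$ and $v$ miss $\delta$.
\item Apply $\sigma(\delta,\beta)$, so that $v$ misses $\beta$ and $z_k$ misses
$\delta$. The thread is intact, since $\delta$ is none of the $\gamma_i$. Shift
it. Now $r$ and $t$ miss $\gamma_1$.
\item Apply $\sigma(\gamma_1,\beta)$, so that $t$ misses $\beta$ and $v$ misses
$\gamma_1$.
\item Recolor $rv$ with $\gamma_1$ and $st$ with $\beta$, and color $rs$ with
$\alpha$.
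\end{enumerate}
We have colored $G$ from bad lists, a contradiction.
\end{proof}

\section{Applications to critical graphs}\label{apps}
A connected graph with maximum degree $\Delta$ is \emph{$\Delta$-critical} if it
is not $\Delta$-edge-colorable, but becomes so when any edge is deleted.
Vizing~\cite{Vizing68} conjectured that such a graph on $n$ vertices has average
degree at least $\Delta-1+\frac3n$. This remains open; see~\cite{CMSW}.
Woodall~\cite{Woodall07} proved the bound $\frac23(\Delta+1)$. Cao and
Chen~\cite{CC1,CC2} improved this to $\frac34\Delta-8$, and showed that the
conjecture holds asymptotically, that is, with an error of $o(\Delta)$; see also
the account in~\cite{CLMZ}. We know of no earlier bound with error
$O(\Delta^{1-\epsilon})$ for a fixed $\epsilon>0$.

\begin{thm}\label{avgdeg}
There is an absolute constant $C$ such that every $\Delta$-critical graph has
average degree at least $\Delta-C\Delta^{3/4}$.
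\end{thm}

Throughout this section, $G$ is $\Delta$-critical, every list is
$\{1,\ldots,\Delta\}$, and chains are ordinary Kempe chains. Recall that in a
coloring of $G-xy$ the sets $M(x)$ and $M(y)$ are disjoint. Also, if $\gamma\in
M(x)$ and $\beta\in M(y)$, then $x$ and $y$ are the ends of one
$(\beta,\gamma)$-chain. We also use the following result of Vizing
(see~\cite{SSTF}).

\begin{VAL}
If $zw\in E(G)$, then $z$ has at least $\Delta-d(w)+1$ neighbors of degree
$\Delta$.
\end{VAL}

\subsection{A reducible configuration}
Our configuration is a three-legged relative of the \emph{fork} of Cao and
Chen~\cite{CC2}. Their fork lemma assumes that three vertices have degree sum
less than $\Delta$. We must handle degrees close to $\Delta$, so we assume only
that a few missing colors are shared. A hypothesis of this kind appears in the
kite lemma of Cao, Chen, and Shan~\cite{CCS}. Their lemma on five-vertex paths
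is a one-legged version of the recoloring below.

\begin{lem}\label{trident}
Let $\vph$ be a coloring of $G-xy$, and let $A=M(x)$. Suppose that the nine
vertices $x,y,u,z_i,w_i$ $(1\le i\le3)$ are distinct, and that $yu$, $uz_i$, and
$z_iw_i$ are seven edges with colors in $A$. Let
$\Lambda_i=M(w_i)\cup\{\vph(z_iw_i)\}$. If
$A\cap\Lambda_1\cap\Lambda_2\cap\Lambda_3$ contains each $\vph(z_iw_i)$, then it
has at most $8$ elements.
\end{lem}
\begin{proof}
Suppose not. Let $\alpha=\vph(yu)$, fix $\beta\in M(y)$, and put
$\Pi=(A+\beta)\cap\Lambda_1\cap\Lambda_2\cap\Lambda_3$. We will recolor until
$\Pi$ contains $\beta$ and the colors of all seven edges, and then apply
Theorem~\ref{brooms} with pot $\Pi$.

For $\gamma\in A$, let $\sigma_\gamma$ swap on all $(\beta,\gamma)$-chains
except the one joining $x$ and $y$. This preserves $M(x)$, $M(y)$, and
$\vph(yu)$, and it keeps the seven colors in $A+\beta$. Call a color \emph{free}
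if all three $w_i$ miss it. We use $\sigma_\gamma$ only when $\beta$ or $\gamma$
is free. Then no $w_i$ is on the chain joining $x$ and $y$. So the sets $M(w_i)$
and $\Pi$ and the colors $\vph(z_iw_i)$ all change by the transposition of
$\beta$ and $\gamma$. Hence we always have $|\Pi|\ge9$ and
$\vph(z_iw_i)\in\Pi$. In particular, some color of $\Pi-\beta$ is on none of the
seven edges. Such a color $\mu$ is free. To \emph{refresh} is to apply
$\sigma_\mu$ for such a $\mu$, which makes $\beta$ free.

Call $uz_i$ \emph{settled} if its color is in $\Pi$. Call the coloring
\emph{tidy} if $\alpha$ and $\beta$ are free and no $uz_i$ has color $\beta$. We
can make the coloring tidy as follows. First refresh. While some $uz_i$ has
color $\beta$, apply $\sigma_m$ with $m=\vph(z_iw_i)$, and refresh. This gives
$uz_i$ the color $m$ and makes $m$ free. So later rounds never exchange $m$, and
there are at most three rounds. Finally, apply $\sigma_\alpha$ and refresh. In
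each step, if a settled edge has one of the two exchanged colors, then both
colors are in $\Pi$. So settled edges stay settled.

Suppose that the coloring is tidy and $c=\vph(uz_i)\notin\Pi$. Apply $\sigma_c$,
making $c$ free. If $uz_i$ keeps its color, then it is settled. Otherwise it has
color $\beta$, and we apply $\sigma_\alpha$. The $(\alpha,\beta)$-chain from $y$
begins $yuz_i$, so $uz_i$ keeps the color $\beta$, which becomes free. Again
$uz_i$ is settled. The other edges $uz_j$ have none of the colors
$c,\alpha,\beta$, so they are unaffected. By tidying and repeating, we reach a
tidy coloring with all three edges settled.

Let $G'$ consist of $xy$ and all edges with colors in $\Pi$, other than the
three edges $z_iw_i$. Write $c_i=\vph(uz_i)$ and $m_i=\vph(z_iw_i)$; these lie
in $\Pi-\beta$. Uncolor $yu$ and the $uz_i$. The five uncolored edges of $G'$
form a broom with $(r,s,t)=(u,y,x)$. Its lists, from the pot $\Pi$, satisfy
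\[L(x)=\Pi-\beta,\quad L(y)=\{\alpha,\beta\},\quad
L(u)\supseteq\{\alpha,c_1,c_2,c_3\},\quad L(z_i)\supseteq\{c_i,m_i\}.\]
We check superabundance. Subtrees without $x$ are colorable. The edge $xy$ has
$\alpha$ available, and on the path $xyu$ both $\alpha$ and $c_1$ contribute to
$\psi$. Any other subtree contains $x$ and some $z_i$. Under $\vph$, it has just
one uncolored edge, and both $x$ and $z_i$ miss $m_i$ in $G'$. So the broom is
superabundant. In the whole broom, either two different colors $m_i$ are each
missed twice, or one is missed four times. Thus $\psi\ge4+2>5$.

By Theorem~\ref{brooms}(c) and Lemma~\ref{basic}(i), we can color $G'$ from
$\Pi$. In $G'$, each $w_i$ meets no edges and each $z_i$ meets fewer than
$|\Pi|$. So we can also color the edges $z_iw_i$ from $\Pi$. All other edges of
$G$ keep their old colors, which lie outside $\Pi$. Now $G$ is
$\Delta$-edge-colored, a contradiction.
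\end{proof}

\subsection{Counting paths to low vertices}
We may assume that $\Delta$ is large, by adjusting $C$. All implied constants
below are absolute. Let $p=20\Delta^{-1/4}$, and call a vertex $w$ \emph{low} if
$\Delta-d(w)\ge p\Delta$. Give each path $uzw$ with $w$ low the \emph{weight}
$1/d(w)$. Let $W_j(u)$ be the total weight of such paths that start at $u$ and
have $d(w)\ge j$. For distinct vertices $u$ and $v$,
\begin{equation}\label{through}
\text{the paths $uzw$ with $w$ low and $v\in\{z,w\}$ have total weight at most $2$.}
\end{equation}
Indeed, those with $w=v$ number at most $d(v)$. If $j$ is the least degree of a
neighbor of $v$, then those with $z=v$ number less than $j$, by VAL, and each
weighs at most $1/j$.

\begin{lem}\label{count}
Let $x$ be low, let $y$ be a neighbor of $x$, and let $q=\Delta-d(x)+1$. There
is a set $U\subseteq N(y)-x$ with $|U|=q$ and $\sum_{u\in
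U}W_{d(x)}(u)=O(q/p^3)$.
\end{lem}
\begin{proof}
Lemma~\ref{trident} limits the number of paths whose colors are missed by $x$.
The idea is to show that, on average over all colorings, these form a fair share
of all paths. We move colors onto a path $uzw$ by swapping at $w$. The main
danger is that the chain ends at $x$, but for each pair of colors this happens
for at most one $w$.

Fix a set $A$ of $q$ colors, and let $\rho=q/\Delta$; so $p<\rho\le1$. Let
$\Omega$ be the nonempty set of colorings of $G-xy$ with $M(x)=A$. A
\emph{state} consists of a coloring $\vph\in\Omega$ and a path $uzw$ in $G-x-y$,
such that $yu$ is an edge with color in $A$, the vertex $w$ is low, and $d(w)\ge
d(x)$. Its \emph{mass} is $1/(d(w)|\Omega|)$. Let $\mathcal{S}$ be the set of
states, and write $\omega$ for total mass. We will show that
\begin{equation}\label{goal}
\omega(\mathcal{S})=O(q/p^3).
\end{equation}
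This suffices. For some $\vph$, the paths in its states have total weight at
most $\omega(\mathcal{S})$. Let $U$ consist of the $q$ vertices $u$ with
$\vph(yu)\in A$. By \eqref{through}, the paths from $U$ that meet $x$ or $y$ add
weight at most $4q$.

For a state, write
\[\alpha=\vph(yu),\quad c=\vph(uz),\quad m=\vph(zw),\quad h=|M(w)|,\quad
I=A\cap M(w).\]
Note that $p\Delta\le h<q$. So $\rho h\ge p^2\Delta$, which is large. For $0\le
i\le4$, let $\R_i$ consist of the states with $|I|\ge\rho h/8-i$ that satisfy
the following condition.
\[\begin{array}{c|c|c|c|c}
\R_0&\R_1&\R_2&\R_3&\R_4\\ \hline
\text{none}&m\in A&m\in A\text{ and }c\in A\cup M(w)&c\in A&c,m\in A
\end{array}\]

\begin{clm}\label{c4}
$\omega(\R_4)=O(q\rho/p)$.
\end{clm}
Fix $\vph$ and one of the $q$ choices for $u$. We show that the corresponding
paths in $\R_4$ have total weight $O(\rho/p)$. Each has $|I|\ge\rho h/16\ge
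pq/16$.

First consider the paths with $d(w)\ge\Delta/10$. Fix $m\in A$. The edges $zw$
of this color form a matching, say with $N$ edges, and each lies in at most two
of our paths. Pick one path for each edge. By Lemma~\ref{trident}, any three of
the resulting sets $I$ share at most $8$ colors. Suppose that $N\ge64/p$, and
let $N_a$ count the sets containing $a$. The average of $N_a$ over $a\in A$ is
at least $Np/16\ge4$. So by convexity,
\[\frac q6\cdot\frac38\left(\frac{Np}{16}\right)^3\le\sum_{a\in A}\binom{N_a}3
\le8\binom N3\le\frac{8N^3}6.\]
This gives $qp^3<90000$, whereas $qp^3>p^4\Delta=160000$. Thus $N<64/p$. Summing
over $m$, these paths weigh at most $q(128/p)(10/\Delta)=O(\rho/p)$.

Now suppose that there are paths with $d(w)<\Delta/10$. Then $d(x)<\Delta/10$,
so $\rho>9/10$. We show that no seven such paths are disjoint apart from $u$. It
follows that some $12$ vertices other than $u$ meet them all, so by
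\eqref{through} they weigh at most $24=O(\rho/p)$.

Suppose that $uz_iw_i$, for $1\le i\le7$, are seven such paths. At least
$\Delta/5$ colors are missed by $x$ and all the $w_i$. Choose seven of these,
$\mu_1,\ldots,\mu_7$. For each $i$ in turn, unless $z_iw_i$ already has a chosen
color, swap $\vph(z_iw_i)$ and $\mu_i$ at $w_i$. These swaps involve only colors
in $A$. Each chosen color is involved at most once, on a chain with just one
other end. So in the end each $\vph(z_iw_i)$ lies in $\Lambda_j$ (defined as in
Lemma~\ref{trident}) for all but at most one $j$. Join $i$ to this $j$, if it
exists. The resulting graph on seven vertices is $2$-degenerate, so it has an
independent set of size three. At least $\Delta/5-7$ colors are still missed by
$x$ and all the $w_i$, so these three paths contradict Lemma~\ref{trident}. This
proves the claim.

\medskip
A \emph{switch} for a state is a pair $(a,\gamma)$ with $a\in A$ and
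$\gamma\notin A$, such that $w$ misses exactly one of the two. It is
\emph{blocked} if $a=\alpha$ or if $w$ is on the $(a,\gamma)$-chain of $x$.
Otherwise, swapping at $w$ gives a state with the same path, and repeating the
switch undoes it. There are fewer than $q\,d(x)$ pairs $(a,\gamma)$. Since $x$
is an end for each such pair, $\vph$ and the pair determine the only $w$ that
can be blocked by the chain of $x$.

We use switches in the following way. Suppose that we select at least $f$
switches for each state in a set $\mathcal{X}$, and that the unblocked ones lead
into $\mathcal{Y}$. Suppose that each state of $\mathcal{Y}$ arises at most $g$
times, where $f$ and $g$ may depend on the path. Let $b$ be the total mass of
the states of $\mathcal{X}$, each counted once for each of its selected switches
that is blocked. Splitting the mass of each state evenly among its selected
switches gives
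\begin{equation}\label{transfer}
\omega(\mathcal{X})\le\max(g/f)\,\omega(\mathcal{Y})+b/\min f.
\end{equation}

\begin{clm}\label{c5}
$\omega(\mathcal{S})\le\frac32\omega(\R_0)+2q/p$.
\end{clm}
For a state outside $\R_0$, select all $(a,\gamma)$ with $a\in
A\setminus(I+\alpha)$ and $\gamma\in M(w)\setminus A$. Since $|I|<h/8<q/8$, we
can take $f=\frac34qh$. Each resulting state has $a\in I$ and $|I|<\rho h/8+1$.
So it arises at most $(\rho h/8+1)\Delta\le qh/4$ times. At most $q\,d(w)$
states share a given $\vph$ and $w$, so $b\le q^2\Delta$. Now \eqref{transfer}
gives $\omega(\mathcal{S}\setminus\R_0)\le\frac13\omega(\mathcal{S})+\frac43q/p$,
which proves the claim.

\begin{clm}\label{c6}
$\omega(\R_i\setminus\R_{i+1})\le(16/\rho)\,\omega(\R_{i+1})+16q/p$ for
$i\in\{0,3\}$.
\end{clm}
Here $m\notin A$. Select all $(a,m)$ with $a\in I\setminus\{\alpha,c\}$, and
take $f=\rho h/16$. The swap gives $zw$ the color $a$, keeps the color of $uz$,
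and decreases $|I|$ by one. So it leads into $\R_{i+1}$. In the new state, $a$
is the color of $zw$ and the old $m$ is missed by $w$. Thus we can take $g=h$.
Given $\vph$, $m$, and $w$, the path is determined by $u$. Each state has mass
at most $1/(d(x)|\Omega|)$, so $b\le q^2$. Since $f\ge pq/16$, the claim follows
from \eqref{transfer}.

\begin{clm}\label{c7}
$\omega(\R_1\setminus\R_2)\le(16/p)\,\omega(\R_2)+16q/p$.
\end{clm}
Here $m\in A$ and $c\notin A\cup M(w)$. Select all $(a,c)$ with $a\in I-\alpha$,
and take $f=\rho h/16$. After the swap, $zw$ has its old color, $w$ misses the
old $c$, and $uz$ has color $a$ or $c$. So the new state is in $\R_2$. In this
state, if the color of $uz$ is in $A$, then it is $a$, and there are at most $h$
choices for $c$. Otherwise it is $c$, and there are at most $q$ choices for $a$.
Thus we can take $g=q$. Given $\vph$, $c$, and $w$, the path is determined by
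$u$, so again $b\le q^2$. Now apply \eqref{transfer}.

\begin{clm}\label{c8}
$\omega(\R_2\setminus\R_3)\le\omega(\R_3)+2q$.
\end{clm}
Here $m\in A$ and $c\in M(w)\setminus A$. Select the single switch $(m,c)$. Its
chain begins $wzu$, so the swap exchanges the colors of $uz$ and $zw$. It leads
into $\R_3$, with $f=g=1$. Given $\vph$ and the pair $(m,c)$, either end of the
path determines the path. So at most one state is blocked by the chain of $x$,
and at most one because $m=\alpha$. Thus $b\le2q$, which proves the claim.

\medskip
Starting from Claim~\ref{c4} and applying Claims~\ref{c6}, \ref{c8}, \ref{c7},
and~\ref{c6} in turn, we get
\[\omega(\R_3)=O(q/p),\quad\omega(\R_2)=O(q/p),\quad\omega(\R_1)=O(q/p^2),\quad
\omega(\R_0)=O(q/(\rho p^2)).\]
Since $\rho>p$, Claim~\ref{c5} now gives \eqref{goal}.
\end{proof}

\subsection{Improved bounds on average degree and independence number}
\begin{proof}[Proof of Theorem~\ref{avgdeg}]
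By Lemma~\ref{count}, there is a number $T=O(p^{-3})$ such that, for every low
$x$ and every neighbor $y$ of $x$, at least $\frac12(\Delta-d(x)+1)$ vertices
$u\in N(y)-x$ have $W_{d(x)}(u)\le T$. We use discharging. Each vertex $v$
starts with charge $d(v)$, and there is a single rule.
\begin{enumerate}
\item[(R)] For each path $xyu$ with $x$ low and $W_{d(x)}(u)\le T$, the vertex
$x$ takes $2/d(x)$ from $u$.
\end{enumerate}
Summing over its $d(x)$ neighbors, each low vertex $x$ takes more than
$\Delta-d(x)$. Now consider a vertex $u$ that gives charge, and let $j$ be the
least degree of a vertex taking charge from it. Then $u$ gives at most
$2W_j(u)\le2T$. So every vertex finishes with charge at least
$\Delta-p\Delta-2T=\Delta-O(\Delta^{3/4})$.
\end{proof}

Vizing also conjectured that a $\Delta$-critical graph on $n$ vertices has
independence number at most $\frac12n$. Woodall~\cite{Woodall11} proved the
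bound $\frac35n$, and the asymptotic result of Cao and Chen gives
$(\frac12+o(1))n$. The same standard count now gives the following.

\begin{cor}
Every $\Delta$-critical graph on $n$ vertices has independence number at most
$\frac12(1+C\Delta^{-1/4})n$.
\end{cor}
\begin{proof}
Let $X$ be an independent set. By Theorem~\ref{avgdeg}, at least
$\Delta|X|-C\Delta^{3/4}n$ edges leave $X$. At most $\Delta(n-|X|)$ edges meet
its complement.
\end{proof}

\section{Superabundance is not sufficient for trees}\label{trees}
Conjecture~4.1 of~\cite{CR} concerns a tree with $|L(v)|\ge d(v)$ for all $v$,
where equality holds for at most one non-leaf. It asserts that superabundance
then implies fixability. Theorems~\ref{stars} and~\ref{brooms} confirm this for
stars with at most one edge subdivided. To disprove it in general, we find lists
for which our opponent can make every move either fatal or useless.

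Fix colors $a$ and $b$. Two vertices of $S_{a,b}$ are \emph{tied} if they are
the only vertices of $S_{a,b}$ in some subgraph $H$ for which
$\psi_L(H)=\size{H}$ and both $n_a(H)$ and $n_b(H)$ are even. An \emph{anchor}
is a subset of $S_{a,b}$, of size at least $|S_{a,b}|/2$, that is connected by
ties. An anchor exists trivially when $|S_{a,b}|\le2$.

\begin{lem}\label{anchor}
If $G$ has no $L$-coloring and every pair of colors has an anchor, then $G$ is
not $L$-fixable.
\end{lem}
\begin{proof}
Given $a$ and $b$, partition $S_{a,b}$ into parts of size at most two, each
containing exactly one vertex of the anchor. If we exchange on some parts but
not all, then we change exactly one of two tied vertices. In the subgraph $H$
tying them, both $n_a$ and $n_b$ become odd, so $\psi(H)<\size{H}$. By
Lemma~\ref{basic}(ii), these lists are not fixable. If we exchange on no parts
or on all parts, then we get $L$ again, up to renaming colors. So no choice of
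$a$ and $b$ lets us decrease the height.
\end{proof}

\begin{thm}
\leavevmode
\begin{enumerate}
\item[(i)] Conjecture~4.1 of~\cite{CR} fails for $K_{1,3}$ with two edges
subdivided.
\item[(ii)] Let $G$ have an induced subgraph that is the disjoint union of two
$3$-vertex paths. Then $G$ has superabundant lists, all as large as we like,
that are not fixable. In particular, this holds for every tree of diameter at
least $6$.
\end{enumerate}
\end{thm}
\begin{proof}
For (i), take the edge $rz$ and the paths $rs_1t_1$ and $rs_2t_2$, with lists
\begin{align*}
L(r)&=\{1,3,4\},&L(s_1)&=\{3,5,6\},&L(t_1)&=\{1,2,3\},\\
L(z)&=\{1,2\},&L(s_2)&=\{4,7,8\},&L(t_2)&=\{1,2,4\}.
\end{align*}
Only $r$ has $|L(v)|=d(v)$. There is no $L$-coloring, since $rs_1$ and $s_1t_1$
both need color $3$. Every subtree $H$ has $\psi_L(H)=\size{H}$. This is clear
if $r\notin H$. If $H$ contains $r$ and exactly $j$ of $z,t_1,t_2$, then colors
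$1$ and $2$ together contribute $j$, and colors $3$ and $4$ contribute one for
each $s_i$ in $H$.

Let $\eta$ denote a color outside $\{1,2,3,4\}$. By symmetry, we assume that
$\eta\notin L(s_2)$. Up to symmetry, the table covers every pair with
$|S_{a,b}|>2$. So Lemma~\ref{anchor} applies.
\[\begin{array}{c|l|l|l}
a,b&S_{a,b}\text{ lies in}&\text{anchor}&\text{paths giving the ties}\\ \hline
1,3&s_1,z,t_2&s_1,z&s_1rz\\
2,3&r,s_1,z,t_2&r,s_1&rs_1\\
3,4&s_1,t_1,s_2,t_2&s_1,t_1&s_1t_1\\
1,\eta&r,z,t_2,s_1,t_1&r,z,t_2&rz,\ rs_2t_2\\
2,\eta&z,t_2,s_1,t_1&z,t_2&zrs_2t_2\\
4,\eta&r,s_2,t_2,s_1&s_2,t_2&s_2t_2
\end{array}\]

For (ii), let $H$ be the union of the paths $v_1v_2v_3$ and $w_1w_2w_3$. Give
$v_2$ the color $1$, give $w_2$ the color $2$, and give the other four vertices
both. For each edge of $G$ outside $H$, give its two endpoints a new color.
Finally, enlarge the lists at will with colors that appear only once. These
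lists are superabundant, since colors $1$ and $2$ pay for the edges of any
subgraph that lie in $H$, and each other edge has its own color.

Fixability passes to subgraphs, since a partition for the subgraph can be
extended by parts of size one. So it suffices to apply Lemma~\ref{anchor} to
$H$. As $H$ is induced, each color $\eta\notin\{1,2\}$ is in at most one of its
lists. Hence $H$ is not colorable. By symmetry, the only pair that we need to
check is $2,\eta$. If no $w_i$ has $\eta$ in its list, then $\{w_1,w_2,w_3\}$ is
an anchor, tied by the edges $w_1w_2$ and $w_2w_3$. Otherwise $|S_{2,\eta}|=4$,
and $\{v_1,v_3\}$ is an anchor, tied by the path $v_1v_2v_3$.
\end{proof}

\section{Conclusion}
Given one unit of slack, superabundance characterizes fixability for a star
with one subdivided edge. For general trees, even arbitrarily long lists do not
make it sufficient. We have not found the exact boundary. For example, we do not
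know whether the tree conjecture holds for all double stars.

Both conjectures of Vizing remain open, and we see no reason to think that the
exponent $\frac34$ is the limit of our method. Lemma~\ref{count} loses three
factors of $p$, in Claims~\ref{c4}, \ref{c6}, and~\ref{c7}, and Claim~\ref{c4}
also needs $p^4\Delta$ to be large. A reducible configuration that asks less of
the colors on its legs could reduce these costs.

\end{document}
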